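\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ho}{\hat{0}}
\newcommand{\hi}{\hat{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Quadratic Bound for the Flag Vectors of Relatively Complemented Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the number of maximal chains in a relatively complemented graded lattice of rank $k$ is at most $\lfloor k/2\rfloor!\,\lceil k/2\rceil!$ times the number of complementary pairs in the middle ranks. Boolean algebras give equality. It follows that the flag $f$-vector and flag $h$-vector of such a lattice with $n$ elements are $O_k(n^2)$, and the exponent $2$ is the smallest that works in all ranks. In particular, a $d$-polytope with $N$ faces has $O_d(N^2)$ flags. If every interval of length two has at least four atoms, then the factorials can be omitted, and the absolute values of all the M\"obius numbers $\mu(x,y)$ add up to at most $n^2$.
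\end{abstract}

\section{Introduction.}

Let $L$ be a graded lattice of rank $k$ with $n$ elements, and call a maximal chain of $L$ a \emph{flag}. When $k=3$, the flags are the edges of a bipartite graph without $4$-cycles. There are therefore $O(n^{3/2})$ of them \cite{kst}, and projective planes attain this order of magnitude. In higher rank the lattice property alone says much less. Take $t$ copies of the rank two lattice with $m$ atoms, and identify the top of each copy with the bottom of the next. The result has rank $2t$, only $t(m+1)+1$ elements, and $m^t$ flags. Thus the exponent of $n$ must grow with the rank.

This example has intervals with exactly three elements, and we will see that such intervals are the only way to make the exponent grow. The finite lattices without them are the \emph{relatively complemented} ones \cite{bjorner}. They include all geometric lattices, all Eulerian lattices, and in particular the face lattices of convex polytopes. Put $j=\lfloor k/2\rfloor$, and let $c(L)$ be the number of ordered pairs $(y,z)$ of ranks $j$ and $k-j$ with $y\wedge z=\ho$ and $y\vee z=\hi$. Our main result, Theorem~\ref{thm:main}, implies that for a relatively complemented graded lattice,
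\begin{equation}\label{eq:intro}
 \#\{\text{flags of }L\}\ \leq\ j!\,(k-j)!\;c(L)\ \leq\ j!\,(k-j)!\;n^2.
\end{equation}
The first inequality is an equality for the boolean algebra $B_k$. If every interval of length two has at least four atoms, then \eqref{eq:intro} holds without the factorials.

Our starting point is a theorem of Stanley \cite{stanley}: the flag $h$-vector of a graded poset has all its entries in $\{0,1,-1\}$ exactly when no rank contains more than two elements. This raises the general question of how the size of a poset limits the size of its flag vectors. The linear inequalities among the flag numbers of graded posets were found by Billera and Hetyei \cite{bh}. For lattices there are two older nonlinear questions.

The first concerns the last entry of the flag $h$-vector, which up to sign is $\mu(\ho,\hi)$. An exercise in \cite[Ch.~3]{ec1}, suggested by Lov\'asz, asks for the largest value of $|\mu(\ho,\hi)|$ on an $n$-element lattice. Subspace lattices give $n^{2-\varepsilon}$ (see also \cite{gmpst}), and Stanley suggests there that this is best possible. Ziegler \cite{ziegler} solved the problem for posets and gave a subexponential bound for lattices. A theorem of Meshulam \cite{meshulam} on homological dimension yields $n^{O(\log n)}$.

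The second question is Kalai's \cite{kalai}. It asks whether a $d$-polytope with $N$ faces has $O_d(N)$ flags. The upper bound theorem gives $O_d(N^{\lfloor d/2\rfloor})$, and we know of no earlier bound whose exponent is independent of $d$.

We do not settle either question in full. For polytopes we obtain $O_d(N^2)$ in every dimension. For the M\"obius function we obtain the bound $n^2$, with no constant factor and in every rank, for graded lattices whose intervals of length two have at least four atoms. No topological hypothesis is needed, and the same bound holds for every entry of both flag vectors. This class contains the subspace lattices over $\mathbb{F}_3$, so the exponent cannot be lowered.

The proof constructs a random complementary pair whose entropy is nearly that of a random flag. A complementary pair in an interval determines the interval, so it records two steps of the flag at no cost. We then move one member of the pair sideways, without changing its distribution, to make the pair complementary in the next larger interval.

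\section{Thick sets of flags.}

All lattices are finite, and we follow \cite[Ch.~3]{ec1} for poset terminology. We write a flag of a graded lattice of rank $k$ as $F=(F_0<F_1<\cdots<F_k)$. For $0<i<k$, two flags are \emph{$i$-adjacent} if they differ at rank $i$ and nowhere else. The lattice property enters through the following remark: if $F$ and $F'$ are $i$-adjacent, then
\begin{equation}\label{eq:diamond}
 F_i\wedge F'_i=F_{i-1},\qquad F_i\vee F'_i=F_{i+1}.
\end{equation}

Let $q$ be a positive integer. A nonempty set $\Phi$ of flags is \emph{$q$-thick} if, for every $0<i<k$, each member of $\Phi$ is $i$-adjacent to at least $q$ members of $\Phi$. The lattice is \emph{$q$-thick} if the set of all its flags is, that is, if each interval of length two has at least $q+1$ atoms. Thus a graded lattice is $1$-thick exactly when it is relatively complemented.

Three consequences of the definition will be used often. First, thickness is preserved by duality. Second, fix $F\in\Phi$ and $s\leq t$, and consider the members of $\Phi$ that agree with $F$ at all ranks $\leq s$ and all ranks $\geq t$. They form a $q$-thick set of flags of the interval $[F_s,F_t]$. Third, let an \emph{$i$-flip} mean the replacement of a member of $\Phi$ by an $i$-adjacent member, and call the flip \emph{random} if the replacement is chosen uniformly. Then a random $i$-flip preserves the uniform distribution on $\Phi$. Indeed, $\Phi$ splits into classes of mutually $i$-adjacent flags, each of size at least two, and the flip preserves the uniform distribution on each class.

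The sequence of flips in the next lemma is the one that traces out a Petrie polygon in a polytope \cite{coxeter}.

\begin{lemma}\label{lem:petrie}
Let $\Phi$ be a $1$-thick set of flags in a lattice of rank $r$. Let $F\in\Phi$ and $1\leq i\leq r$. Apply to $F$ flips at the ranks $i-1,i-2,\dots,1$, in this order, and let $a$ be the atom of the resulting flag. Then $a\leq F_i$ and $a\not\leq F_{i-1}$. Moreover, $F$, $i$ and $a$ determine all the flips.
\end{lemma}

\begin{proof}
Let $y_s$ be the element of rank $s$ in the resulting flag, so $y_1=a$ and $y_i=F_i$. For $1\le s<i$, equation~\eqref{eq:diamond} gives $y_{s+1}=y_s\vee F_s$. Hence $y_s=a\vee F_{s-1}$ for $1\leq s\leq i$. This proves the last assertion, and the case $s=i$ gives the other two.
\end{proof}

We next want to choose two random flags, nearly independently, so that the atom of one is not below the coatom of the other. The loss of independence will be measured by
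\[
 \lambda_q(r)=\begin{cases} r, & q=1,\\ 4, & q=2,\\ 1+2/q, & q\geq 3.\end{cases}
\]

\begin{lemma}\label{lem:couple}
Let $\Phi$ and $\Psi$ be $q$-thick sets of flags in the same lattice of rank $r\geq1$. There is a random pair $(F,G)\in\Phi\times\Psi$ with the following properties.
\begin{enumerate}
\item[(a)] $F$ is uniform on $\Phi$, and $G$ is uniform on $\Psi$.
\item[(b)] We always have $F_1\not\leq G_{r-1}$.
\item[(c)] No pair has probability greater than $\lambda_q(r)/(|\Phi|\,|\Psi|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $q=1$. Choose $D\in\Phi$ uniformly. For $1\leq i\leq r$, obtain $F^{(i)}$ from $D$ by random flips at the ranks $i-1,\dots,1$, and let $a_i$ be its atom. Each $F^{(i)}$ is uniform on $\Phi$. By Lemma~\ref{lem:petrie} we have $a_i\leq D_i$ and $a_i\not\leq D_{i-1}$. If we join any $s$ of the $a_i$ in increasing order of $i$, then each step strictly increases the join. So the join of any $s$ of them has rank at least $s$. Independently of all this, the dual construction gives flags $G^{(1)},\dots,G^{(r)}$, each uniform on $\Psi$, with coatoms $h_1,\dots,h_r$. The meet of any $t$ of these coatoms has rank at most $r-t$.

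Consequently, if $s\ge1$ of the $a_i$ all lie below $t\ge1$ of the $h_l$, then $s+t\leq r$. This is Hall's condition for the relation $a_i\not\leq h_l$. Hence there is a permutation $\pi$, depending on the $2r$ flags, with $a_i\not\leq h_{\pi(i)}$ for all $i$. Choose $I\in\{1,\dots,r\}$ uniformly and independently, and put $(F,G)=(F^{(I)},G^{(\pi(I))})$. Property (b) is clear. Given the $2r$ flags, both $I$ and $\pi(I)$ are uniform, so (a) holds. Finally, for fixed $f\in\Phi$ and $g\in\Psi$,
\[
 \Pr(F=f,\ G=g)\leq\frac1r\sum_{i,l=1}^r\Pr(F^{(i)}=f)\Pr(G^{(l)}=g)=\frac{r}{|\Phi|\,|\Psi|}.
\]

Now let $q\geq2$, and write $\lambda=\lambda_q(r)$. Fix a coatom $h$. For $1\leq i\leq r$, let $m_i$ count the $F\in\Phi$ with $F_{i-1}\leq h$ and $F_i\not\leq h$. Then $m_1+\cdots+m_r=|\Phi|$. Suppose that $0<i<r$ and that $F$ is counted by $m_{i+1}$. By \eqref{eq:diamond}, every member of $\Phi$ that is $i$-adjacent to $F$ is counted by $m_i$. In particular, different such $F$ lie in different $i$-adjacency classes. Thus $m_i\geq q\,m_{i+1}$, and
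\[
 \#\{F\in\Phi: F_1\leq h\}=m_2+\cdots+m_r\leq|\Phi|/q.
\]
Dually, any given atom lies below the coatom of at most $|\Psi|/q$ members of $\Psi$.

Call $(F,G)$ \emph{good} if $F_1\not\leq G_{r-1}$. Form a network with an arc of capacity $1/|\Phi|$ from the source to each $F\in\Phi$, an arc of capacity $\lambda/(|\Phi|\,|\Psi|)$ for each good pair, and an arc of capacity $1/|\Psi|$ from each $G\in\Psi$ to the sink. A flow of value $1$ is a distribution satisfying (a)--(c). So it suffices to show that every cut has capacity at least $1$.

Consider a cut with a fraction $u$ of $\Phi$ on the side of the source and a fraction $v$ of $\Psi$ on the side of the sink. By symmetry we may assume $u\leq v$. At least $u(v-1/q)|\Phi|\,|\Psi|$ good pairs cross the cut, so its capacity is at least
\[
 1+\bigl[\,1-u-v+\lambda u(v-1/q)\,\bigr].
\]
The bracket is an affine function of $u\in[0,v]$. At $u=0$ it equals $1-v\geq0$. At $u=v$ it equals $\lambda v^2-(2+\lambda/q)v+1$, which is nonnegative provided that $(2+\lambda/q)^2\leq4\lambda$. For $q=2$ this condition reads $16\leq16$. For $q\geq3$ it is equivalent to $4\lambda+\lambda^2/q\leq8$, which holds because $\lambda\leq5/3$.
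\end{proof}

We need to do this on both sides of a given element at once. Write $\Phi_y$ for the set of members of $\Phi$ that contain $y$.

\begin{lemma}\label{lem:two}
Let $\Phi$ be a $q$-thick set of flags in a lattice of rank $k$. Let $y$ have rank $j$, where $0<j<k$, and suppose that $\Phi_y\neq\emptyset$. There is a random pair $(F,G)$, with $F$ and $G$ each uniform on $\Phi_y$, such that we always have
\[
 F_1\not\leq G_{j-1}\quad\text{and}\quad G_{j+1}\not\leq F_{k-1},
\]
and such that no pair has probability greater than $\lambda_q(j)\lambda_q(k-j)/|\Phi_y|^2$.
\end{lemma}

\begin{proof}
A member of $\Phi_y$ consists of a lower half in $[\ho,y]$ and an upper half in $[y,\hi]$. If either half is fixed, then the possibilities for the other half form a $q$-thick set. Let $p(f)$ be the probability that a uniform member of $\Phi_y$ has lower half $f$.

Take the upper halves of two independent uniform members of $\Phi_y$. Apply Lemma~\ref{lem:couple} in $[\ho,y]$ to the two sets of lower halves that complete them, and then discard the upper halves. We obtain random lower halves $F^-$ and $G^-$ with $F_1\not\leq G_{j-1}$. Averaging (a) and (c) over the discarded halves shows that $F^-$ and $G^-$ each have distribution $p$, and that
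\[
 \Pr(F^-=f,\ G^-=g)\leq\lambda_q(j)\,p(f)\,p(g).
\]
Next apply Lemma~\ref{lem:couple} in $[y,\hi]$ to the set of upper halves completing $G^-$ and the set of upper halves completing $F^-$, in this order. This gives $G_{j+1}\not\leq F_{k-1}$. Each lower half is completed uniformly, so $F$ and $G$ are uniform on $\Phi_y$. Since $f$ has $p(f)|\Phi_y|$ completions and $g$ has $p(g)|\Phi_y|$, the bound on the probabilities follows from (c).
\end{proof}

\section{The number of flags.}

For $j=\lfloor k/2\rfloor$ define
\[
 C_q(k)=\begin{cases} j!\,(k-j)!, & q=1,\\[.2em] 8^{\,j}, & q=2,\\[.2em] \bigl((q+2)^2/q^3\bigr)^j, & q\geq3.\end{cases}
\]
Note that $C_q(k)\leq1$ for $q\geq3$. For every $q$ we have $C_q(0)=C_q(1)=1$ and
\begin{equation}\label{eq:rec}
 C_q(k)=C_q(k-2)\cdot\frac{\lambda_q(j)\lambda_q(k-j)}{q},\qquad k\geq2.
\end{equation}

\begin{thm}\label{thm:main}
Let $L$ be a graded lattice of rank $k$, and let $\Phi$ be a $q$-thick set of flags of $L$. Then
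\[
 |\Phi|\leq C_q(k)\,c(L).
\]
\end{thm}

\begin{proof}
Write $H$ for Shannon entropy. We use the chain rule and two standard bounds \cite[Ch.~2]{ct}. A random variable with at most $m$ values has entropy at most $\log m$, and one whose values all have probability at most $p$ has entropy at least $\log(1/p)$.

Let $F$ be uniform on $\Phi$, and let $j=\lfloor k/2\rfloor$. We prove the following statement by induction on $k$.

\medskip
\noindent$(*)$ \emph{There is a random pair of complements in $L$, distributed individually as $F_j$ and $F_{k-j}$, whose joint entropy is at least $\log|\Phi|-\log C_q(k)$.}
\medskip

\noindent Such a pair takes at most $c(L)$ values, so $(*)$ implies the theorem. If $k\leq1$, then $|\Phi|=1$ and we take the pair $(\ho,\hi)$. Assume from now on that $k\geq2$.

Let $(A,B)$ be distributed as $(F_1,F_{k-1})$. The members of $\Phi$ through $A$ and $B$ form a $q$-thick set $\Phi_{A,B}$ of flags of $[A,B]$, an interval of rank $k-2$. Given $(A,B)$, choose $(Y,Z)$ by applying $(*)$ to this set. Then $(A,B,Y)$ is distributed as $(F_1,F_{k-1},F_j)$, and $Z$ is distributed as $F_{k-j}$. Moreover,
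\begin{equation}\label{eq:ab}
 Y\wedge Z=A,\qquad Y\vee Z=B.
\end{equation}
Thus $(Y,Z)$ determines $(A,B)$. Since $H(A,B)+\E\log|\Phi_{A,B}|=\log|\Phi|$, we get
\begin{equation}\label{eq:inner}
 H(Y,Z)=H(A,B)+H(Y,Z\mid A,B)\geq\log|\Phi|-\log C_q(k-2).
\end{equation}

We now replace $Y$ by a complement of $Z$ in all of $L$. Put $\Lambda=\lambda_q(j)\lambda_q(k-j)$. Given $(Y,Z)$, take the random pair of flags of Lemma~\ref{lem:two} for $y=Y$, and condition on its first flag having atom $A$ and coatom $B$. Let $G$ be its second flag. Because $(A,B,Y)$ is distributed as $(F_1,F_{k-1},F_j)$, the flag $G$ is uniform on $\Phi$. Of course $G_j=Y$. Setting $U=G_{j-1}$ and $V=G_{j+1}$, we have
\begin{equation}\label{eq:trans}
 A\not\leq U,\qquad V\not\leq B.
\end{equation}
In Lemma~\ref{lem:two}, every value of the second flag has conditional probability at most $\Lambda/|\Phi_y|$ given the first flag. The same bound therefore holds for $G$ given $(Y,Z)$, and so
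\begin{equation}\label{eq:g}
 H(G\mid Y,Z)\geq\E\log|\Phi_Y|-\log\Lambda.
\end{equation}
Obtain $G'$ from $G$ by a random $j$-flip, and let $Y'=G'_j$. Then $G'$ is uniform on $\Phi$, so $Y'$ has the same distribution as $Y$.

We claim that $Y'$ and $Z$ are complements. Since $Y$ covers $U$ and $A\leq Y$, equation~\eqref{eq:trans} gives $U\vee A=Y$. Dually $V\wedge B=Y$. Together with \eqref{eq:ab}, this yields
\begin{align*}
 Z\vee U&=Z\vee A\vee U=Z\vee Y=B,\\
 Z\wedge V&=Z\wedge B\wedge V=Z\wedge Y=A.
\end{align*}
It follows that $Z\vee Y'$ lies above the coatom $B$. It also lies above $Y\vee Y'=V$, and $V\not\leq B$. Hence $Z\vee Y'=\hi$. In the same way, $Z\wedge Y'$ lies below both the atom $A$ and $Y\wedge Y'=U$, so $Z\wedge Y'=\ho$. This proves the claim.

The same computation shows that $Y=U\vee(Z\wedge V)$. The flag $G'$ contains $U$ and $V$ and agrees with $G$ away from rank $j$, so $(Z,G')$ determines $G$. The flip was chosen uniformly from at least $q$ possibilities. Using \eqref{eq:g}, we obtain
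\begin{align*}
 H(Z,G')=H(Z,G,G')&\geq H(Z,G)+\log q\\
 &=H(Y,Z)+H(G\mid Y,Z)+\log q\\
 &\geq H(Y,Z)+\E\log|\Phi_Y|-\log(\Lambda/q).
\end{align*}
On the other hand, $G'$ belongs to $\Phi_{Y'}$, so
\[
 H(Z,G')\leq H(Y',Z)+\E\log|\Phi_{Y'}|.
\]
The two expectations are equal, because $Y$ and $Y'$ have the same distribution. Therefore $H(Y',Z)\geq H(Y,Z)-\log(\Lambda/q)$. By \eqref{eq:inner} and \eqref{eq:rec}, the pair $(Y',Z)$ satisfies $(*)$.
\end{proof}

\textsc{Note.} Only the middle of $L$ appears in the bound. If $W_i$ is the number of elements of rank $i$, then $c(L)\leq W_jW_{k-j}$.

\begin{example}\label{ex:sharp}
The boolean algebra $B_k$ is $1$-thick, with $k!$ flags and $c(B_k)=\binom kj$. So Theorem~\ref{thm:main} holds with equality, and the constant $C_1(k)$ is optimal for every $k$.

Next let $q$ be a prime power and $k\geq2$, and let $L$ be the lattice of subspaces of $\mathbb{F}_q^k$. It is $q$-thick. For fixed $k$ and $q\to\infty$, it has $(1+o(1))\,q^{\binom k2}$ flags, while
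\[
 c(L)=(1+o(1))\,q^{2j(k-j)},\qquad C_q(k)=(1+o(1))\,q^{-j}.
\]
Since $2j(k-j)-j=\binom k2$, the two sides of Theorem~\ref{thm:main} are asymptotically equal in every rank.

Finally, fix $q$ and let $k\to\infty$. Then $L$ has $n=q^{k^2/4+O(k)}$ elements. Both the number of flags and $|\mu(\ho,\hi)|=q^{\binom k2}$ are $n^{2-o(1)}$.
\end{example}

\section{Flag $f$-vectors of relatively complemented lattices.}

Let $P$ be a graded poset of rank $k$ with $\ho$ and $\hi$. For $S\subseteq\{1,\dots,k-1\}$, let $\alpha_P(S)$ count the chains of $P$ whose set of ranks is $S$. The function $\alpha_P$ is the \emph{flag $f$-vector} of $P$. Theorem~\ref{thm:main} confines it between two multiples of the flag $f$-vector of $B_k$.

\begin{thm}\label{thm:flagf}
Let $L$ be a relatively complemented graded lattice of rank $k$. For every $S\subseteq\{1,\dots,k-1\}$,
\[
 1\leq\frac{\alpha_L(S)}{\alpha_{B_k}(S)}\leq\frac{c(L)}{c(B_k)}.
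\]
\end{thm}

\begin{proof}
We first recall why a $1$-thick lattice of rank $r$ has at least $\binom rs$ elements of rank $s$. We may assume $0<s<r$. Lemma~\ref{lem:petrie} with $i=r$ gives an atom $a$ and a coatom $h$ with $a\not\leq h$. The intervals $[a,\hi]$ and $[\ho,h]$ are disjoint, and by induction they contribute at least $\binom{r-1}{s-1}$ and $\binom{r-1}{s}$ elements.

Let $d_1,\dots,d_m$ be the successive gaps in $\{0\}\cup S\cup\{k\}$, so that $\alpha_{B_k}(S)=k!/(d_1!\cdots d_m!)$. Choosing a chain one element at a time, we get the lower bound. In particular, an interval of length $d$ has at least $d!$ flags. Each chain counted by $\alpha_L(S)$ therefore lies in at least $d_1!\cdots d_m!$ flags of $L$. By Theorem~\ref{thm:main},
\[
 \alpha_L(S)\,d_1!\cdots d_m!\leq j!\,(k-j)!\,c(L)=k!\,\frac{c(L)}{c(B_k)},
\]
which is the upper bound.
\end{proof}

The face lattice of a $d$-polytope is $1$-thick of rank $d+1$. Two proper faces are complements if they are disjoint and lie in no common facet. As usual, $f_i$ denotes the number of $i$-dimensional faces.

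\begin{cor}\label{cor:polytope}
Let $d\geq1$ and $j=\lfloor(d+1)/2\rfloor$.
\begin{enumerate}
\item[(a)] A $d$-polytope has at most $j!\,(d+1-j)!\,f_{j-1}f_{d-j}$ flags.
\item[(b)] If a polytopal complex of dimension $d$ has $N$ faces, counting the empty face, then its barycentric subdivision has at most $j!\,(d+1-j)!\,N^2$ maximal simplices.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is Theorem~\ref{thm:main} with $q=1$. For (b), apply that theorem to each maximal cell, noting that $C_1(k)$ is weakly increasing in $k$. A complementary pair in a cell determines the cell, since the cell is the smallest face containing both members of the pair. So the numbers of complementary pairs add up to at most $N^2$.
\end{proof}

\textsc{Note.} Convexity plays no role here. The same proof applies to regular CW complexes in which the intersection of two closed cells is always a closed cell or empty. We do not know whether the exponent $2$ can be lowered for polytopes or for Eulerian lattices. Example~\ref{ex:sharp} shows that an improvement valid in all ranks must use more than relative complementation.

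\section{Flag $h$-vectors and M\"obius functions.}

The \emph{flag $h$-vector} of $P$ is given by
\[
 \beta_P(S)=\sum_{T\subseteq S}(-1)^{|S|-|T|}\alpha_P(T).
\]
Let $P_S$ consist of $\ho$, $\hi$ and the elements of $P$ with rank in $S$. Then $|\beta_P(S)|=|\mu_{P_S}(\ho,\hi)|$ \cite[\S3.13]{ec1}. The following elementary fact is surely known. We include a proof for completeness.

\begin{lemma}\label{lem:mu}
For a finite poset $P$ with $\ho$ and $\hi$, the number $|\mu(\ho,\hi)|$ is at most the number of maximal chains of $P$. Hence if $P$ is graded, then $|\beta_P(S)|\leq\alpha_P(S)$ for all $S$.
\end{lemma}

\begin{proof}
We may assume $\ho\neq\hi$. Let $m(y)$ be the number of maximal chains of $[\ho,y]$. For a nonempty order ideal $I$, put $\sigma(I)=\sum_{y\in I}\mu(\ho,y)$, and let $m(I)$ be the sum of $m(y)$ over the maximal elements $y$ of $I$. We show by induction on $|I|$ that $|\sigma(I)|\leq m(I)$. The case $I=P-\{\hi\}$ is the assertion of the lemma.

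If $I$ has only one maximal element, then $\sigma(I)$ is $0$ or $1$. Otherwise let $y$ be a maximal element, let $I'$ be the ideal generated by the others, and let $J=I'\cap[\ho,y]$. Since $\sigma([\ho,y])=0$, we have $\sigma(I)=\sigma(I')-\sigma(J)$. The maximal elements of $J$ form an antichain below $y$, so $m(J)\leq m(y)$. Thus $|\sigma(I)|\leq m(I')+m(y)=m(I)$.
\end{proof}

\begin{thm}\label{thm:mobius}
Let $L$ be a $q$-thick graded lattice of rank $k$ with $n$ elements. Let $M$ be any one of the numbers
\[
 \alpha_L(S),\qquad|\beta_L(S)|,\qquad\sum_{x\leq y}|\mu(x,y)|.
\]
\begin{enumerate}
\item[(a)] If $q=1$, then $M\leq\lfloor k/2\rfloor!\,\lceil k/2\rceil!\;n^2$.
\item[(b)] If $q=2$, then $M\leq n^2\,2^{O(\sqrt{\log n})}$, with an absolute implied constant.
\item[(c)] If $q\geq3$, then $M\leq n^2$.
\end{enumerate}
In none of the three cases can the exponent $2$ be replaced by a smaller constant valid in all ranks.
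\end{thm}

\begin{proof}
Let $T$ be the sum, over all $x\leq y$, of the number of flags of $[x,y]$. By Lemma~\ref{lem:mu} we have $M\leq T$. Every interval of $L$ is $q$-thick. A complementary pair in $[x,y]$ determines $x$ and $y$, so $\sum_{x\leq y}c([x,y])\leq n^2$. Theorem~\ref{thm:main} now gives
\[
 T\leq n^2\max_{r\leq k}C_q(r).
\]
This proves (a) and (c), and for $q=2$ it gives $T\leq8^{k/2}n^2$.

To finish (b), take $i=r$ in Lemma~\ref{lem:petrie}. Different sequences of flips give different atoms, so a $2$-thick lattice of rank $r\ge1$ has at least $2^{r-1}$ atoms. Hence $L$ has at least $2^{\binom k2}$ flags. The inequality $2^{\binom k2}\leq8^{k/2}n^2$ forces $k=O(\sqrt{\log n})$, and (b) follows.

The last assertion follows from the subspace lattices of Example~\ref{ex:sharp}.
\end{proof}

We stated Theorem~\ref{thm:main} for sets of flags, rather than for lattices, because every graded lattice with homology in the top degree contains a thick set.

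\begin{cor}\label{cor:top}
Let $L$ be any graded lattice of rank $k\geq2$, and let $K$ be a field. At most $C_1(k)\,c(L)$ flags occur in the $(k-2)$-dimensional cycles over $K$ of the order complex of $L-\{\ho,\hi\}$. In particular, if $L$ is Cohen--Macaulay, then $|\mu(\ho,\hi)|\leq C_1(k)\,c(L)$.
\end{cor}

\begin{proof}
Such a cycle (in reduced homology) is a $K$-valued function on the flags whose sum over each $i$-adjacency class is zero, for every $0<i<k$. If it is nonzero at a flag, then it is nonzero at some $i$-adjacent flag. So the set $\Phi$ of flags occurring in cycles is empty or $1$-thick, and Theorem~\ref{thm:main} applies. The space of cycles has dimension at most $|\Phi|$. For a Cohen--Macaulay lattice this dimension equals $|\mu(\ho,\hi)|$.
\end{proof}

\textsc{Note.} Two obstacles separate these results from the inequality $|\mu(\ho,\hi)|\leq n^2$ for all lattices. The factorials in Theorem~\ref{thm:main} are needed for counting flags, as $B_k$ shows, although $|\mu(\ho,\hi)|=1$ in that case. Also, homology below the top degree need not be carried by a thick set of flags, so our argument says nothing about it unless the lattice is relatively complemented.

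\end{document}
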